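\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newtheorem{algorithm}[theo]{Algorithm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbf H}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{An inverse Jacobian algorithm for cyclic covers of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the inverse Jacobian problem by closed formulas for all cyclic covers of $\PP^1$ of genus $g\geq2$ with at least two totally ramified points. These include all superelliptic curves and all cyclic covers of prime power degree. Given a period matrix and an automorphism, our algorithm decides whether they come from such a cover and, if so, returns its branch points and exponents. It extends the formula and the algorithm of Lario and Somoza for Picard curves, with the exact roots of unity.

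We also show that this is the full range in which ramification points provide rational characteristics. For any type of cyclic cover, either the algorithm applies to a power of the automorphism, or for almost every cover of that type no two ramification points differ by a torsion point.
\end{abstract}

\section{Introduction}

By Torelli's theorem, a complex curve of genus $g\geq 2$ is determined by its principally polarized Jacobian. The \emph{inverse Jacobian problem} asks to make this explicit: to decide whether a given period matrix comes from a curve, and to write that curve down. There are formulas in genus~3 and~4 \cite{Guardia,HPS}, and in any genus Agostini, \c{C}elik and Eken \cite{ACE}, following Dubrovin \cite{Dubrovin}, compute quartics that cut out the canonical image. For a cyclic cover
\begin{equation}\label{eq:cover}
y^n=\prod_j (x-a_j)^{m_j}
\end{equation}
one wants more, namely a closed formula for the $a_j$ in terms of theta constants, together with a rule that finds the required characteristics from the period matrix. Algorithms of this kind exist for hyperelliptic curves \cite{Weber,Takase,BILV}, for Picard curves, by Lario and Somoza \cite{LS} after Koike and Weng \cite{KW}, and for cyclic plane quintics, by Somoza \cite{Somoza}.

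Thomae formulas, which express theta constants in terms of branch points, are known much more generally \cite{BR,Nakayashiki,FZ,KZ}. In many cases cross-ratios of branch points have also been written as theta quotients, see for instance \cite{Matsumoto,FZ} and, for Mumford curves, \cite{Kopeliovich}. These results take the images of the ramification points in the Jacobian as known. They also rely on non-special divisors supported on those points, which need not exist, see \cite{GT} and Example~\ref{ex:eleven}.

\bigskip
Here we give such an algorithm for every cover \eqref{eq:cover} with at least two totally ramified points, with no other condition on the degree, the exponents or the number of branch points.

In Section~\ref{sec:formulas} we prove two formulas. Theorem~\ref{thm:monomial} writes the cross-ratio of any four totally ramified branch points as an explicit root of unity times the $n$-th power of a quotient of theta constants. It contains the formula of \cite[Theorem~2.5]{LS}, see Remark~\ref{rmk:vsLS}. Theorem~\ref{thm:main} treats branch points of arbitrary ramification index. It recognizes their classes among the fixed points of the automorphism by a rank condition, and gives their values by a quotient of two minors of the same matrix.

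In Section~\ref{sec:algorithm} we characterize the Jacobians of our covers among all indecomposable principally polarized abelian varieties with an automorphism, see Theorem~\ref{thm:triple}, and we state Algorithm~\ref{alg}. The algorithm needs neither the Riemann constant nor any prior knowledge of the exponents. It evaluates theta functions and their derivatives at torsion points, factors one quadratic form, and otherwise uses only linear algebra.

In Section~\ref{sec:scope} we determine the scope of the method. It reaches all superelliptic curves, all cyclic covers of prime power degree, and all curves with simple Jacobian and a non-trivial automorphism. It does not reach every cyclic cover, but Theorem~\ref{thm:sharp} shows that in each remaining family the differences of ramification points are generically of infinite order.

The analytic tools are classical: the prime form \cite{Fay} and the multisecants of the Kummer variety found by Fay and Gunning \cite{Fay,Gunning}. To locate a first pair of ramification points we use theorems of Welters \cite{Welters} and Grushevsky \cite{Grushevsky}.

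\section{Thomae-like formulas for cyclic covers}\label{sec:formulas}

Let $g\geq2$, let $\Omega$ be a matrix in the Siegel upper half-space $\HH_g$, and put $\Lambda=\Omega\Z^g+\Z^g$ and $X=\C^g/\Lambda$. For $c=(c_1,c_2)\in\R^{2g}$ we write $\hat c=\Omega c_1+c_2$, and we say that $c$ \emph{represents} the image of $\hat c$ in $X$. We set
\[
\theta[c](z)=\theta[c](z,\Omega)=\sum_{k\in\Z^g+c_1}\exp\bigl(\pi i\,k\cdot\Omega k+2\pi i\,k\cdot(z+c_2)\bigr),
\]
and $\theta=\theta[0]$. For $b\in\R^{2g}$ and $m\in\Z^{2g}$ one has
\begin{align}
\theta[c](z+\hat b)&=\exp\bigl(-\pi i\,b_1\cdot\Omega b_1-2\pi i\,b_1\cdot(z+b_2+c_2)\bigr)\,\theta[c+b](z),\label{eq:shift}\\
\theta[c](z+\hat m)&=\chi_c(m)\exp\bigl(-\pi i\,m_1\cdot\Omega m_1-2\pi i\,m_1\cdot z\bigr)\,\theta[c](z),\label{eq:period}
\end{align}
where $\chi_c(m)=\exp(2\pi i(c_1\cdot m_2-c_2\cdot m_1))$. We also use the vector of second order theta functions
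\[
\Theta[b](z)=\Bigl(\theta\bigl[\tfrac12(\nu+b_1),\,b_2\bigr](2z,2\Omega)\Bigr)_{\nu\in\Z^g/2\Z^g}\in\C^{2^g},\qquad \Theta=\Theta[0].
\]
It is never zero, and its entries are a basis of the entire functions with the same factor of automorphy as the products $\theta[c]\,\theta[b-c]$. It satisfies $\Theta[-b](0)=\Theta[b](0)$ and, by \eqref{eq:shift},
\begin{equation}\label{eq:shift2}
\Theta[b](z+\hat c)=\exp\bigl(-2\pi i\,c_1\cdot(\Omega c_1+2z+b_2+2c_2)\bigr)\,\Theta[b+2c](z).
\end{equation}
For $\gamma\in\{0,\frac12\}^{2g}$, multiplying the series gives the addition formula
\begin{equation}\label{eq:addition}
\theta[\gamma](z+\xi)\,\theta[\gamma](z-\xi)=B_\gamma\bigl(\Theta(z),\Theta(\xi)\bigr),\qquad
B_\gamma(S,T)=\sum_\nu(-1)^{2\nu\cdot\gamma_2}S_\nu T_{\nu+2\gamma_1}.
\end{equation}
Throughout, $\delta$ denotes an \emph{odd} characteristic, that is, an element of $\{0,\frac12\}^{2g}$ with $4\,\delta_1\cdot\delta_2$ odd. We attach to it the linear form $\ell_\delta(U)=\partial_U\theta[\delta](0)$ on $\C^g$.

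\begin{lemma}\label{lem:odd}
Assume that the principally polarized abelian variety $X$ is indecomposable.
\begin{enumerate}[label=(\roman*)]
\item For any $z_1,z_2\in\C^g\setminus\Lambda$ there is an odd $\delta$ with $\theta[\delta](z_1)\,\theta[\delta](z_2)\neq0$.
\item For $z,U,V\in\C^g$, the equality $\theta[\delta](z)^2=\ell_\delta(U)\ell_\delta(V)$ holds for all odd $\delta$ if and only if $\Theta(z)-\frac12\partial_U\partial_V\Theta(0)$ is a multiple of $\Theta(0)$.
\item The linear map on $\Sym^2\C^g$ given by $UV\mapsto(\ell_\delta(U)\ell_\delta(V))_\delta$ is injective. In particular, for $V\neq0$, the forms $\ell_\delta$ with $\ell_\delta(V)\neq0$ span the dual of $\C^g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By orthogonality of characters, the $B_\gamma$ are a basis of the bilinear forms on $\C^{2^g}$. Since $B_\gamma(T,S)=(-1)^{4\gamma_1\cdot\gamma_2}B_\gamma(S,T)$, the $B_\delta$ are a basis of the alternating forms. Hence two vectors $S,T$ are linearly dependent if and only if $B_\delta(S,T)=0$ for all odd $\delta$.

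As $X$ is indecomposable, $\Theta$ embeds $X/\{\pm1\}$ in projective space \cite[Theorem~4.8.1]{BL}. Thus $\Theta(\frac{z_1+z_2}2)$ and $\Theta(\frac{z_1-z_2}2)$ are independent, and (i) follows from \eqref{eq:addition}. Setting $\xi=0$ in \eqref{eq:addition} and differentiating twice we get
\[
\theta[\delta](z)^2=B_\delta(\Theta(z),\Theta(0)),\qquad 2\,\ell_\delta(U)\ell_\delta(V)=B_\delta(\partial_U\partial_V\Theta(0),\Theta(0)),
\]
which proves (ii). The embedding property at the origin says that $\Theta(0)$ and the $\partial_i\partial_j\Theta(0)$ with $i\leq j$ are independent, and this gives the injectivity in (iii). Finally, if $U$ is killed by every $\ell_\delta$ with $\ell_\delta(V)\neq0$, then $UV=0$, so $U=0$.
\end{proof}

For the rest of this section, let $C$ be a curve with period matrix $\Omega$, so that $X=J(C)$ is indecomposable. Let $\rho$ be an automorphism of $C$ of order $n$ with quotient map $x\colon C\to\PP^1$. By \emph{branch points} we mean points of $\PP^1$, and we write $e_a$ for the ramification index above $a$. The totally ramified points are the fixed points of $\rho$. We assume that there are at least two of them, $P_0$ and $P_\infty$, and that $\divv(x)=nP_0-nP_\infty$. This determines $x$ up to a scalar. We will often use the following observation.
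\begin{itemize}
\item[$(*)$] A rational function with $\rho$-invariant divisor is an eigenfunction of $\rho$. An eigenfunction that is finite and non-zero at a fixed point is invariant, hence lies in $\C(x)$.
\end{itemize}

We regard the Abel--Jacobi map $\alpha(P)=\int_{P_\infty}^P\omega$, with $\omega$ the normalized basis of differentials, as a map from the universal cover of $C$ to $\C^g$. If $c$ represents $P-P_\infty$, then some lift of $P$ has image exactly $\hat c$. We identify $X$ with the group of divisor classes of degree~0, and we fix $p\in\frac1n\Z^{2g}$ representing $P_0-P_\infty$.

\begin{theo}[{Riemann, see \cite[Chapter~II, \S3]{MumfordI}}]\label{thm:Riemann}
There is a divisor class $\kappa$ with $2\kappa\sim K_C$ such that $\theta[c](0)=0$ if and only if $h^0(\kappa-\hat c)>0$. The function $\theta[c]\circ\alpha$ is not identically zero if and only if $h^0(\kappa+P_\infty-\hat c)=1$, and then its divisor is the effective divisor in the class $\kappa+P_\infty-\hat c$.\qed
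\end{theo}

\begin{theo}\label{thm:monomial}
Let $P_0,P_\infty,P_1,P_a$ be distinct totally ramified points, and scale $x$ so that $x(P_1)=1$. Put $a=x(P_a)$, and let $u,t\in\frac1n\Z^{2g}$ represent $P_1-P_\infty$ and $P_a-P_\infty$. Then
\begin{equation}\label{eq:monomial}
a=\exp\bigl(2\pi i\,n\,(t-u)_1\cdot p_2\bigr)\left(\frac{\theta[c+t-p](0)\;\theta[c+u](0)}{\theta[c+t](0)\;\theta[c+u-p](0)}\right)^{n}
\end{equation}
for every $c\in\R^{2g}$ such that $\theta[c](0)=0$ and the denominator is non-zero. There is always an odd characteristic $c=\delta$ with these properties.
\end{theo}

\begin{proof}
Let $D$ be an effective divisor in the class $\kappa-\hat c$. By \eqref{eq:shift}, the function $\theta[c]\circ\alpha$ does not vanish at $P_a$, and $\theta[c-p]\circ\alpha$ does not vanish at $P_1$. By Theorem~\ref{thm:Riemann} their divisors are $D+P_\infty$ and $D+P_0$. In particular, $D$ contains neither $P_a$ nor $P_1$. The quotient $\phi=(\theta[c-p]/\theta[c])\circ\alpha$ has divisor $P_0-P_\infty$, and by \eqref{eq:period} its multipliers are $n$-th roots of unity. Hence $\phi^n$ is a constant multiple of $x$. At the lift of $P_a$ with image $\hat t$, equation \eqref{eq:shift} gives
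\[
\phi(P_a)=\exp(2\pi i\,t_1\cdot p_2)\,\frac{\theta[c+t-p](0)}{\theta[c+t](0)},
\]
and similarly for $P_1$. Now \eqref{eq:monomial} is the equality $a=\phi(P_a)^n/\phi(P_1)^n$. The last claim is Lemma~\ref{lem:odd}(i) for $z_1=\hat t$ and $z_2=\hat u-\hat p$.
\end{proof}

\begin{rem}\label{rmk:vsLS}
For a Picard curve, take $c=t+u-\Delta$, where $\Delta$ represents the Riemann constant. Then $\theta[c+t](0)$ and $\theta[c+u](0)$ agree up to a root of unity, and \eqref{eq:monomial} becomes \cite[Theorem~2.5]{LS}. Writing a function on a curve as a quotient of translates of $\theta$ is classical \cite[Chapter~II, \S3]{MumfordI}. What matters here is that an odd characteristic works for every curve, so that no non-special divisor has to be found.
\end{rem}

We now turn to arbitrary branch points. Let $\zeta$ be a local parameter at $P_\infty$, let $z(\zeta)$ be the Taylor series of $\alpha$, with $z(0)=0$, and scale $x$ so that
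\begin{equation}\label{eq:scale}
x=\zeta^{-n}(1+O(\zeta)).
\end{equation}
A \emph{candidate} is a pair $(e,t)$, where $e>1$ divides $n$ and $t\in\frac1e\Z^{2g}$ represents a point fixed by $\rho_*$. Given a candidate, put $f=n/e$ and define vectors $v_k$, $w$ and a subspace $W$ of $\C^{2^g}$ by
\begin{equation}\label{eq:vectors}
\Theta[t-p](z(\zeta))=\sum_{k\geq0}v_k\zeta^k,\qquad w=\Theta[t+p](0),\qquad W=\langle v_0,\dots,v_{f-1}\rangle.
\end{equation}
We call the candidate \emph{admissible} if $w\notin W$ and $v_f\equiv q\,w \pmod W$ for some $q\in\C^\times$. In that case, if $b_1,\dots,b_d$ is a basis of $W$, then
\begin{equation}\label{eq:q}
q=q(e,t)=\frac{\det_I(b_1,\dots,b_d,v_f)}{\det_I(b_1,\dots,b_d,w)},
\end{equation}
where $I$ is any set of $d+1$ rows for which the minor in the denominator is non-zero.

The next lemma is a form of Gunning's multisecant formula \cite{Gunning} together with its converse. We include a proof.

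\begin{lemma}\label{lem:rank}
Let $k\geq0$ and $j\in\{0,1\}$. The span of $v_0,\dots,v_{k-1}$ and $jw$ has dimension
\[
k+j-h^0\bigl(\hat t+(k-1)P_\infty+(j-1)P_0\bigr).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Riemann}, applied to a product $\theta[c]\,\theta[t-p-c]$ with $c$ general, the entries of $\Theta[t-p]\circ\alpha$ are sections of a line bundle of class
\begin{equation}\label{eq:class}
L=K_C+P_0+P_\infty-\hat t .
\end{equation}
It has degree $2g$, so $h^1(L)=0$ and $\dim|L|=g$. We claim that the entries span $H^0(L)$. Let $D$ be a general effective divisor of degree $g$, and write $D\sim\kappa+P_\infty-\hat c$. Then $h^0(D)=h^0(L-D)=1$, so $\theta[c]\,\theta[t-p-c]$ restricts to a non-zero section of $L$ vanishing on $D$. This section lies in the span of the entries. The divisors $D$ depend on $g$ parameters, and each member of $|L|$ contains only finitely many of them. So the span defines a linear system of dimension at least $g$, which proves the claim.

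It follows that the dimension we want is the number of conditions that $B=kP_\infty+jP_0$ imposes on $H^0(L)$. By Riemann--Roch, this is $h^0(L)-h^0(L-B)=k+j-h^0(K_C-L+B)$.
\end{proof}

\begin{theo}\label{thm:main}
A candidate $(e,t)$ is admissible if and only if there is a branch point $a\neq0,\infty$ with $e\mid e_a$ such that $t$ represents the divisor $\frac1e\divv(x-a)$. In that case, with $x$ scaled as in \eqref{eq:scale},
\begin{equation}\label{eq:main}
a=-\exp(2\pi i\,e\,p_1\cdot t_2)\;q(e,t)^{e}.
\end{equation}
\end{theo}

Note that for $e\mid e_a$ the class of $\frac1e\divv(x-a)$ is fixed by $\rho_*$ and killed by $e$. Hence every branch point other than $0$ and $\infty$ arises from a candidate.

\begin{proof}
Put $A=\hat t+fP_\infty$. Admissibility means that each of $W+\C w$, $W+\C v_f$ and $W+\C w+\C v_f$ has dimension $\dim W+1$. By Lemma~\ref{lem:rank}, this is equivalent to
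\begin{equation}\label{eq:h0}
h^0(A-P_0)=h^0(A-P_\infty)=h^0(A-P_0-P_\infty)=h^0(A)-1.
\end{equation}

Assume \eqref{eq:h0}. The class $A$ is $\rho$-invariant, so $\rho$ lifts to the corresponding line bundle. The $n$-th power of the lift is a non-zero scalar, hence $H^0(A)$ has a basis of eigenvectors. By \eqref{eq:h0}, one of them does not vanish at $P_0$, and then it does not vanish at $P_\infty$ either. Its divisor $F$ is $\rho$-invariant, and $eF\sim nP_\infty$ because $e\hat t\in\Lambda$. By $(*)$, a function with divisor $eF-nP_\infty$ lies in $\C(x)$, so it is a scalar multiple of $x-a$ for some $a\in\C^\times$. Thus $e\mid e_a$, and $t$ represents $F-fP_\infty=\frac1e\divv(x-a)$.

Conversely, suppose that $t$ represents $\frac1e\divv(x-a)=F-fP_\infty$, so that $A\sim F$. Decompose the space of functions with poles bounded by $F$ into eigenspaces. An invariant function in this space is constant, because $e>1$ and so $F$ is smaller than the full fibre over $a$. By $(*)$, every other eigenfunction vanishes at both $P_0$ and $P_\infty$. This gives \eqref{eq:h0}.

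It remains to prove \eqref{eq:main}. We work on the universal cover, with lifts of $P_\infty$ and $P_0$ whose images under $\alpha$ are $0$ and $\hat p$. Let $\psi$ be the $e$-th root of $x-a$ with $\psi=\zeta^{-f}(1+O(\zeta))$. It is meromorphic, its divisor has class $\hat t$, and its multipliers are roots of unity. For general $c$, the function $(\theta[c-t]/\theta[c])\circ\alpha$ also has a divisor of class $\hat t$, and its multipliers are given by $\chi_t^{-1}$. The quotient of these two functions, divided by a suitable rational function, has no zeros or poles, and its absolute value descends to $C$. By the maximum principle it is constant. So the multipliers of $\psi$ are given by $\chi_t^{-1}$.

Let $s$ be a non-zero entry of $\Theta[-p]\circ\alpha$. By \eqref{eq:class} with $t=0$, there is a rational differential on $C$ with divisor $\divv(s)-P_0-P_\infty$. Dividing it by $s$, we obtain a differential $\eta$ on the universal cover whose only poles are simple ones above $P_0$ and $P_\infty$. Scale $\eta$ to have residue $1$ at $P_\infty$, and let $R$ be its residue at $P_0$. Comparing multipliers, we see that both
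\[
(\Theta[-p]\circ\alpha)\,\eta\qquad\text{and}\qquad(\Theta[t-p]\circ\alpha)\,\psi\,\eta
\]
descend to vectors of rational differentials on $C$, regular away from $P_0$ and $P_\infty$. With $\mu=\exp(-2\pi i\,p_1\cdot\hat p)$, equation \eqref{eq:shift2} gives
\[
\Theta[-p](\hat p)=\mu\,\Theta[p](0)=\mu\,\Theta[-p](0),\qquad \Theta[t-p](\hat p)=\mu\exp(-2\pi i\,p_1\cdot t_2)\,w.
\]
The residue theorem for the first vector yields $R\mu=-1$. Since $\psi\eta=\zeta^{-f-1}(1+O(\zeta))\,d\zeta$, the residue of the second vector at $P_\infty$ is congruent to $v_f$ modulo $W$. The residue theorem then yields
\[
v_f\equiv\psi(P_0)\exp(-2\pi i\,p_1\cdot t_2)\,w\pmod W.
\]
Therefore $q=\psi(P_0)\exp(-2\pi i\,p_1\cdot t_2)$, and \eqref{eq:main} follows from $\psi(P_0)^e=-a$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

To apply Theorem~\ref{thm:main} we must find $p$ and the series $z(\zeta)$ from the period matrix. We use three known results. In the first, $\alpha'(P)$ is the derivative of $\alpha$ with respect to a local parameter. We call $\C\,\alpha'(P)$ the \emph{tangent line} at $P$; it is the image of $P$ under the canonical map.

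\begin{theo}[{The prime form, see \cite[Chapter~II]{Fay}, \cite[Chapter~IIIb, \S1]{MumfordII}}]\label{thm:prime}
For points $P,Q$ of the universal cover of a curve $C$ and all odd $\delta$ one has
\[
\theta[\delta]\bigl(\alpha(P)-\alpha(Q)\bigr)^2=E(P,Q)^2\,\ell_\delta(\alpha'(P))\,\ell_\delta(\alpha'(Q)),
\]
where $E$ is independent of $\delta$, holomorphic in the local parameters, and non-zero when $P$ and $Q$ have distinct images in $C$. (If $\ell_\delta=0$, both sides vanish.)\qed
\end{theo}

The other two concern conjectures of van Geemen and van der Geer \cite{vGvdG}.

\begin{theo}[{Welters \cite{Welters}}]\label{thm:Welters}
Let $X=J(C)$. If $\Theta(z)$ lies in the span of $\Theta(0)$ and the $\partial_i\partial_j\Theta(0)$, then either $z$ is the class of $P-Q$ for some $P,Q\in C$, or $C$ is non-hyperelliptic of genus~4 and $z$ is the difference of two distinct pencils of degree~3.\qed
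\end{theo}

\begin{theo}[{Grushevsky \cite[Theorem~1]{Grushevsky}, based on Krichever \cite{Krichever}}]\label{thm:Grushevsky}
Let $X$ be indecomposable. If $\Theta(z)=\beta\,\Theta(0)+\partial_U\partial_V\Theta(0)$ for some $z\notin\Lambda$, $\beta\in\C$ and $U,V\in\C^g$, then $X$ is a Jacobian.\qed
\end{theo}

Let now $X=\C^g/\Lambda$ be any indecomposable principally polarized abelian variety of dimension $g\geq2$. Let $\varphi$ be an automorphism of order $n$ that preserves the polarization and whose group of fixed points $X^\varphi$ is finite. A \emph{base triple} is a triple $(p,U,V)\in\Q^{2g}\times\C^g\times\C^g$ such that $p$ represents a non-zero point of $X^\varphi$, the vector $V$ is an eigenvector of $\varphi$ acting on $\C^g$, and
\begin{equation}\label{eq:triple}
\theta[\delta](\hat p)^2=\ell_\delta(U)\,\ell_\delta(V)\qquad\text{for all odd }\delta.
\end{equation}

\begin{theo}\label{thm:triple}
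The pair $(X,\varphi)$ has a base triple if and only if it is isomorphic to $(J(C),\rho_*)$ for a curve $C$ and an automorphism $\rho$ with rational quotient and at least two fixed points.

Moreover, given any base triple $(p,U,V)$, one can choose the isomorphism, two fixed points $P_0,P_\infty$ and a local parameter $\zeta$ at $P_\infty$ so that $p$ represents $P_0-P_\infty$ and the Taylor series of $\alpha$ is the unique solution of
\begin{equation}\label{eq:ode}
z(0)=0,\qquad \ell_\delta(V)\,\ell_\delta\Bigl(\frac{dz}{d\zeta}\Bigr)=\theta[\delta](z-\hat p)^2\quad\text{for all odd }\delta.
\end{equation}
\end{theo}

\begin{proof}
If $P_0$ and $P_\infty$ are distinct fixed points of $\rho$, then their tangent lines are stable under $\rho_*$, and Theorem~\ref{thm:prime} provides a base triple.

Conversely, let $(p,U,V)$ be a base triple. By Lemma~\ref{lem:odd}(i) the vectors $U$ and $V$ are non-zero, and by Lemma~\ref{lem:odd}(ii) we have
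\begin{equation}\label{eq:Gamma}
\Theta(\hat p)=\beta\,\Theta(0)+\tfrac12\partial_U\partial_V\Theta(0)
\end{equation}
for some $\beta\in\C$. By Theorem~\ref{thm:Grushevsky} we can write $X=J(C)$, and Theorem~\ref{thm:Welters} applies to $\hat p$.

We first exclude the exceptional case of genus~4, as in the final remark of \cite{Grushevsky}. In that case $\hat p\equiv2s\pmod\Lambda$, where $s$ is a singular point of the theta divisor. The expansion of $\theta(s+\xi)$ starts with the quadric $H(\xi)$ that contains the canonical curve, and $H$ has rank~4 because the two pencils are distinct. From \eqref{eq:Gamma} and \eqref{eq:addition} with $\gamma=0$ we get
\[
\theta(z+\hat p)\,\theta(z-\hat p)=\beta\,\theta(z)^2+\theta(z)\,\partial_U\partial_V\theta(z)-\partial_U\theta(z)\,\partial_V\theta(z).
\]
Put $z=s+\xi$, and note that $\theta(s+\xi-\hat p)$ is a unit times $\theta(s-\xi)$. The terms of degree~2 show that $\partial_UH\cdot\partial_VH$ is a scalar multiple of $H$. This is impossible, since it is a product of two non-zero linear forms.

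Hence $p$ represents $P_0-P_\infty$ for two distinct points of $C$. By Theorem~\ref{thm:prime} and Lemma~\ref{lem:odd}(iii), the tensor $UV$ is proportional to $\alpha'(P_0)\alpha'(P_\infty)$, so $V$ spans the tangent line at one of these points. Composing the isomorphism $X\cong J(C)$ with $-1$ exchanges the roles of $P_0$ and $P_\infty$ and preserves the tangent lines. We may therefore assume that $V$ spans the tangent line at $P_0$.

By Torelli's theorem we have $\varphi=\pm\rho_*$ for an automorphism $\rho$ of $C$, and we can take the sign $+$ if $C$ is hyperelliptic. As $V$ is an eigenvector, $P_0$ and $\rho P_0$ have the same image under the canonical map. If $C$ is not hyperelliptic, this means $\rho P_0=P_0$. The sign is then $+$, for otherwise the fact that $\varphi$ fixes $P_0-P_\infty$ would give $2P_0\sim P_\infty+\rho P_\infty$, a pencil of degree~2. If $C$ is hyperelliptic with involution $\iota$ and $\rho P_0\neq P_0$, then $\rho P_0=\iota P_0$, and so $P_0+\rho P_\infty\sim P_\infty+\iota P_0$. These divisors are distinct, as only the first contains $P_0$. They thus belong to the hyperelliptic pencil, which gives the contradiction $P_\infty=P_0$.

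In all cases $\varphi=\rho_*$ and $\rho P_0=P_0$. Then $\rho P_\infty\sim P_\infty$, so $P_\infty$ is fixed too. Since $X^\varphi$ is finite, $C$ has no non-zero invariant holomorphic differential, and $C/\langle\rho\rangle$ is rational.

Finally, apply Theorem~\ref{thm:prime} with $Q$ a lift of $P_0$ such that $\alpha(Q)=\hat p$, and with $P$ near $P_\infty$. In a local parameter $\tau$ at $P_\infty$ it reads
\[
\theta[\delta](\alpha-\hat p)^2=G(\tau)\,\ell_\delta(d\alpha/d\tau)\,\ell_\delta(V),
\]
where $G$ is holomorphic, independent of $\delta$, and $G(0)\neq0$. The parameter $\zeta$ defined by $d\zeta=d\tau/G$ gives \eqref{eq:ode}. By Lemma~\ref{lem:odd}(iii) there are $g$ independent forms $\ell_\delta$ with $\ell_\delta(V)\neq0$. The corresponding $g$ equations express $dz/d\zeta$ as an entire function of $z$, so they determine the solution.
\end{proof}

The last ingredient recovers the exponents. We return to the notation of Section~\ref{sec:formulas}.

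\begin{lemma}\label{lem:exponents}
Let $a_1,\dots,a_s$ be the branch points other than $0$ and $\infty$, let $e_j=e_{a_j}$, and let $t^{(j)}$ represent $D_j=\frac1{e_j}\divv(x-a_j)$. There are unique integers $0\leq k_j<e_j$ with $p+\sum_jk_jt^{(j)}\in\Z^{2g}$, and $C$ is given by
\begin{equation}\label{eq:output}
y^n=x\prod_{j=1}^s(x-a_j)^{k_jn/e_j}.
\end{equation}
\end{lemma}

\begin{proof}
By Kummer theory, $C$ has an equation $y^n=x^{m_0}\prod_j(x-a_j)^{m_j}$ with $\gcd(m_0,n)=1$ and $\gcd(m_j,n)=n/e_j$. Replacing $y$ by a power of $y$ times a function of $x$, we may assume $m_0=1$ and $m_j=k_jn/e_j$ with $0<k_j<e_j$. Then $\divv(y)=P_0-P_\infty+\sum_jk_jD_j$, so the $k_j$ satisfy the congruence. If the $k_j'$ also do, then $\sum_j(k_j-k_j')D_j$ is the divisor of a function, which lies in $\C(x)$ by $(*)$. Hence $e_j\mid k_j-k_j'$.
\end{proof}

\noindent\hrulefill
\begin{algorithm}\label{alg}\hfill
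\begin{description}
\item[Input:] A matrix $\Omega\in\HH_g$, $g\geq2$, with $X$ indecomposable, and the rational representation $N$ of an automorphism $\varphi$ of order $n$ of the polarized variety $X$, with $\det(1-N)\neq0$.
\item[Output:] An equation of a cyclic cover $C\to C/\langle\rho\rangle=\PP^1$ with at least two totally ramified points and $(J(C),\rho_*)\cong(X,\varphi)$, or the answer that there is no such cover.
\item[Steps:]
\end{description}
\begin{enumerate}[label=\arabic*.]
\item Compute representatives in $\Q^{2g}$ for the points of $X^\varphi$.
\item For each $p$ representing a non-zero point, solve \eqref{eq:triple} as a linear system in an unknown tensor of $\Sym^2\C^g$. Stop when the solution exists and factors as $UV$ with $V$ an eigenvector of $\varphi$. If this never happens, answer that there is no such cover.
\item Compute the solution $z(\zeta)$ of \eqref{eq:ode} up to the term of degree $\lfloor n/2\rfloor$.
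\item For each candidate $(e,t)$ with $t$ in the list of Step~1, compute $v_0,\dots,v_{n/e}$ and $w$ from \eqref{eq:vectors}. If the candidate is admissible, compute $a$ from \eqref{eq:q} and \eqref{eq:main}.
\item Let $a_1,\dots,a_s$ be the distinct values found. For each $j$, let $(e_j,t^{(j)})$ be the candidate with largest $e$ that gives $a_j$. Solve $p+\sum_jk_jt^{(j)}\in\Z^{2g}$ with $0\leq k_j<e_j$.
\item Return the equation \eqref{eq:output}.
\end{enumerate}
\end{algorithm}
\noindent\hrulefill

\begin{rem}
Like \cite[Algorithm~3.6]{LS}, this algorithm assumes exact computations with complex numbers, including tests for equality. We do not study the precision that an implementation would require. If all branch points are totally ramified and there are at least four, then once their classes are known, Theorem~\ref{thm:monomial} gives each cross-ratio from four theta constants, with no derivatives.
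\end{rem}

\begin{proof}[Proof of Algorithm~\ref{alg}]
By Lemma~\ref{lem:odd}(iii), each system in Step~2 has at most one solution. By \eqref{eq:period}, changing the representative $p$ only multiplies that solution by a non-zero scalar. So Step~2 finds a base triple if there is one, and by Theorem~\ref{thm:triple} a negative answer is correct. Otherwise, the same theorem shows that $p$ and $z(\zeta)$ are as in Section~\ref{sec:formulas}. The precision in Step~3 suffices because $n/e\leq n/2$. By Theorem~\ref{thm:main}, Step~4 finds exactly the branch points $a\neq0,\infty$ of the function $x$ scaled by \eqref{eq:scale}, once for each divisor $e>1$ of $e_a$. Hence $e_j=e_{a_j}$ in Step~5, and we conclude by Lemma~\ref{lem:exponents}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:triple} takes the place of \cite[Proposition~3.1]{LS}, which depends on the fact that simple principally polarized abelian threefolds are Jacobians. Theorem~\ref{thm:main} takes the place of \cite[Theorem~3.4]{LS}, where the classes of the branch points are singled out among the 4-element subsets of $X^\varphi$ and uniqueness is verified by computer. Here the points of $X^\varphi$ are tested one at a time, and there are $\det(1-N)\leq4^g$ of them.
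\end{rem}

\section{Scope of the algorithm and examples}\label{sec:scope}

\begin{coro}\label{coro:scope}
Let $C$ be a curve of genus $g\geq2$. Algorithm~\ref{alg} recovers $C$ from $(J(C),\rho_*)$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $C$ is a superelliptic curve $y^n=h(x)$, with $h$ separable of any degree, and $\rho$ generates the Galois group of $x$;
\item $\rho$ has prime power order and rational quotient;
\item $J(C)$ is simple and $\rho$ is any automorphism of prime order.
\end{enumerate}
In particular, if $n$ is a prime power, then the algorithm decides whether $(X,\varphi)$ comes from a cyclic cover of $\PP^1$.
\end{coro}

\begin{proof}
In (i) the polynomial $h$ has at least two roots, and they are totally ramified. In (ii), write $C$ as in \eqref{eq:cover} with $\infty$ unbranched. The $m_j$ generate $\Z/n\Z$ and have sum zero in it. As $n$ is a prime power, at least two of them are units. In (iii) the quotient has genus less than $g$, hence genus~0 by simplicity, and (ii) applies.
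\end{proof}

Already in prime degree, the characteristics used in \cite{KW,LS} may all give vanishing theta constants.

\begin{example}\label{ex:eleven}
The curve $y^{11}=x(x-1)^4(x-\lambda)^5$ has genus~10 and four totally ramified points $Q_1,\dots,Q_4$, with exponents $(m_j)=(1,4,5,1)$. We claim that every divisor $D=\sum_j c_jQ_j$ of degree~9 satisfies $h^0(D)>0$. The part of $H^0(D)$ that lies in $y^k\C(x)$ has dimension $\max(0,d_k+1)$, where
\[
d_k=\sum_j\Bigl\lfloor\frac{c_j+km_j}{11}\Bigr\rfloor-k,\qquad d_0+\dots+d_{10}=-11 .
\]
If $h^0(D)=0$, then $d_k=-1$ for all $k$, so exactly one of the four integer parts increases from $k$ to $k+1$. The one with $m_j=5$ increases when $5k$ lies in a certain set of five consecutive residues modulo~11. The one with $m_j=4$ increases when $5k$ lies in a certain translate of $\{0,1,4,8\}$. These two sets always meet, which proves the claim. So all the theta constants attached to such divisors $D$ vanish, whereas \eqref{eq:monomial} gives $\lambda$ with an odd characteristic.
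\end{example}

If $\rho$ has fewer than two fixed points, we may still be able to recover the curve by running the algorithm on a power of $\rho$. We finish by showing that when this is impossible, the ramification points generically provide no torsion points at all.

\begin{theo}\label{thm:sharp}
Fix $n$ and integers $0<m_1,\dots,m_r<n$ with $\gcd(n,m_1,\dots,m_r)=1$ and $n\mid\sum_jm_j$, such that the curves \eqref{eq:cover}, for distinct $a_1,\dots,a_r\in\C$, have genus at least~2. Exactly one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item For all $(a_1,\dots,a_r)$, some non-trivial power of $\rho$ has rational quotient and at least two fixed points, so that Algorithm~\ref{alg} recovers the curve.
\item For all $(a_1,\dots,a_r)$ outside a set of measure zero, the difference of any two distinct ramification points has infinite order in the Jacobian.
\end{enumerate}
\end{theo}

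\begin{proof}
Two fixed points of an automorphism with rational quotient differ by a torsion point, so (a) excludes (b). The number of fixed points of a power of $\rho$ and the genus of its quotient do not depend on the $a_j$. Assume that (a) fails.

Let $f_j=\gcd(n,m_j)$. There are $f_j$ points above $a_j$, all fixed by $\rho^{f_j}\neq1$. The quotient $Y_j=C/\langle\rho^{f_j}\rangle$ is the cover
\[
v^{f_j}=\prod_{i\neq j}(x-a_i)^{m_i},
\]
which does not depend on $a_j$, and $C\to Y_j$ is bijective on the points above $a_j$. As (a) fails, at most one $f_j$ equals~1, and $Y_j$ has positive genus whenever $f_j\geq2$.

Suppose that $P\neq Q$ are ramification points and that $P-Q$ is torsion. One of them, say $P$, lies above some $a_j$ with $f_j\geq2$. Their images $\bar P,\bar Q$ in $Y_j$ differ by a torsion point of $J(Y_j)$. We claim that, once the $a_i$ with $i\neq j$ are fixed, this leaves only countably many possibilities for $\bar P$, and hence for $a_j$.

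If $Q$ does not lie above $a_j$, then $\bar Q$ belongs to a fixed finite set, and the claim follows from the injectivity of the Abel--Jacobi map of $Y_j$. Otherwise $\bar Q=\sigma\bar P$ for a non-trivial covering transformation $\sigma$ of $Y_j\to\PP^1$, and it is enough to show that the map $Y_j\to J(Y_j)$ given by $R\mapsto R-\sigma R$ is not constant. If it were, then $\sigma$ would act trivially on holomorphic differentials, so $Y_j/\langle\sigma\rangle$ would have the same genus as $Y_j$. By the Riemann--Hurwitz formula, $Y_j$ would have genus~1 and $\sigma$ would have no fixed point. But a generator of the cyclic covering group has rational quotient, so it is not a translation. It therefore has a fixed point, which $\sigma$ also fixes. This proves the claim.

For each $j$, the set of $(a_1,\dots,a_r)$ for which such $P$ and $Q$ exist is a countable union of closed sets. By the claim and Fubini's theorem, it has measure zero.
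\end{proof}

\begin{example}
The curve $y^{30}=x^{15}(x-1)^{10}(x-\lambda)^6$ has genus~15 and exactly one totally ramified point, at infinity. The non-trivial powers of $\rho$ with at least two fixed points have orders $2$, $3$ and $5$, and their quotients have genus $4$, $2$ and $1$. So this family is in case (b), and one totally ramified point does not suffice for our method.
\end{example}

\begin{rem}
In case (b), Theorem~\ref{thm:sharp} rules out formulas in which differences of ramification points serve as rational characteristics, as they do in \cite{Takase,KW,LS} and in Section~\ref{sec:formulas}. It does not rule out theta formulas of some other kind, and the canonical images of those curves can still be computed by \cite{ACE}.
\end{rem}

\end{document}
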